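# Large Deviations of Sparse Configuration Models and Uniform Graphs: Graphexes for Arbitrary Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borgs, Chayes, Dhara and Sen characterized the degree sequences for which the configuration model is sampling convergent, and identified the limiting multigraphex. For the model with its loops erased, we strengthen this law of large numbers to a full large deviation principle. The speed is the total degree, the rate function is a relative entropy, and no bound on the degrees is needed. We prove the same principle for the configuration model conditioned to be simple, that is, for uniform graphs with arbitrary graphical degrees. It follows that uniform graphs obey the same necessary and sufficient criterion for convergence. Their limit is different, and we identify it.

*MSC:* 60F10, 05C80, 60C05. *Keywords:* graphexes, large deviations, configuration model, uniform graphs, β-model.

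## 1. Introduction

### 1.1. Aims and informal overview

Random graphs with prescribed degrees are the usual benchmark for networks whose degrees vary widely. Sampling convergence [4] describes a graph of total degree $\ell$ through the subgraph spanned by a random set of vertices, each kept with probability of order $\ell^{-1/2}$. Assuming that the maximum degree is $o(\ell)$, Borgs, Chayes, Dhara and Sen [5] determined exactly when the configuration model converges in this sense, and computed its limit.

Their theorem does not give the probability of seeing a different structure. Nor does it apply to simple graphs, since simplicity is typically a very rare event when there are many vertices of degree about $\sqrt\ell$. We address both questions.

**Large deviations.** Under the convergence criterion of [5], and with no further hypothesis, we prove a large deviation principle in the sampling topology (Theorem 1.2). The vertices of degree much larger than $\sqrt\ell$ are never sampled, but they enter the rate function.

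**Simple graphs.** We prove the same principle for the uniform simple graph with given degrees. The average degree may be bounded or unbounded, and the Erdős–Gallai inequalities may be tight. We deduce that the criterion of [5] is necessary and sufficient for this model too (Theorem 1.3).

**Stability of the limit.** The limit for simple graphs is a generalized random graph with fitted weights, or a degenerate limit of such objects. We show that it is determined by its degree function and depends continuously on it (Proposition 1.1). This needs neither bounded weights nor finite entropy.

### 1.2. Notation and terminology

Let $\boldsymbol d=(d_1,\dots,d_n)$ be positive integers, depending on $n$, with even sum $\ell=\ell_n\ge n$. The random graph $G_n$ follows one of two models.

- **(CM)** The configuration model: vertex $i$ receives $d_i$ half-edges, and the half-edges are matched uniformly at random.
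- **(UG)** A uniformly chosen simple graph with degrees $\boldsymbol d$, where $\boldsymbol d$ is assumed graphical. This is (CM) conditioned to be simple.

Statements refer to both models unless one is named.

Put $\phi(u|v)=u\log(u/v)-u+v$, with $\phi(0|v)=v$ and $\phi(u|0)=\infty$ for $u>0$. Then
$$\phi(u|v)=\sup_{f\in\mathbb R}\{fu-(e^f-1)v\}.\tag{1.1}$$
Relative entropy is written $H(\cdot|\cdot)$, so that $H(\mathrm{Poi}(u)|\mathrm{Poi}(v))=\phi(u|v)$. Shannon entropy is written $\mathrm{Ent}$. The cut norm is $\|F\|_\square=\sup_{A,A'}|\int_{A\times A'}F|$.

Random elements $\zeta_n$ of a metric space satisfy a *large deviation principle* (LDP) with speed $\ell$ and good rate function $J$ if the sets $\{J\le c\}$ are compact and, for $F$ closed and $O$ open,
$$\limsup_n\frac1\ell\log\mathbb P(\zeta_n\in F)\le-\inf_FJ,\qquad \liminf_n\frac1\ell\log\mathbb P(\zeta_n\in O)\ge-\inf_OJ.$$

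### 1.3. Sampling laws and extended multigraphexes

**Definition 1 (Sampling law).** Let $G$ be a multigraph of total degree $\ell$. Erase its loops, keep each vertex independently with probability $1\wedge(t/\sqrt\ell)$, and discard isolated vertices and labels. Call the law of the resulting multigraph $\sigma_t(G)$, and put $\sigma(G)=(\sigma_t(G))_{t\in\mathbb N}$.

We give sequences of laws on finite multigraphs the metric $\mathrm{dist}(\sigma,\sigma')=\sum_t2^{-t}d_{\rm TV}(\sigma_t,\sigma'_t)$. Convergence at integer $t$ implies convergence at all $t>0$, by subsampling. So this is the topology of [4, 5], up to the two conventions discussed in Remarks 1 and 2.

Let $\Omega=\mathbb R_+\cup\{\circ,\star\}$ carry Lebesgue measure together with unit masses at $\circ$ and $\star$. These two points stand for the vertices of degree $\ll\sqrt\ell$ and $\gg\sqrt\ell$, respectively. Write $\partial=\Omega^2\setminus\mathbb R_+^2$.

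**Definition 2 (Extended multigraphex).** An extended multigraphex $\mathcal W$ consists of symmetric measurable functions $W_k:\mathbb R_+^2\to[0,1]$, $k\ge0$, with $\sum_kW_k=1$, and a symmetric integrable $\bar W:\Omega^2\to\mathbb R_+$ that equals $\sum_kkW_k$ on $\mathbb R_+^2$. Its degree function, star function and isolated edge constant are
$$D_{\mathcal W}(x)=\int_\Omega\bar W(x,y)\,dy,\qquad S(x)=\bar W(x,\circ),\qquad I=\tfrac12\bar W(\circ,\circ).$$

As in [5], $\mathcal W$ generates a random multigraph $\mathrm{GP}_t(\mathcal W)$. Take a Poisson process $(x_i)$ of rate $t$ on $\mathbb R_+$, and independently

- join distinct points $x_i,x_j$ by $k$ edges with probability $W_k(x_i,x_j)$;
- attach $\mathrm{Poi}(tS(x_i))$ leaves to $x_i$;
- add $\mathrm{Poi}(t^2I)$ isolated edges.

Then discard isolated vertices. Let $\sigma(\mathcal W)$ be the sequence of laws of $\mathrm{GP}_t(\mathcal W)$, $t\in\mathbb N$. We use the distance
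$$\|\mathcal W-\mathcal P\|=\int_{\mathbb R_+^2}\sum_{k\geq 1}k|W_k-P_k|+\int_\partial|\bar W-\bar P|$$
and the relative entropy
$$H(\mathcal W|\mathcal P)=\frac12\int_{\mathbb R_+^2}\sum_{k\ge0}\phi(W_k|P_k)+\frac12\int_\partial\phi(\bar W|\bar P).\tag{1.2}$$

**Definition 3 (Product multigraphexes).** For $u:\Omega\to\mathbb R_+$ define $\mathcal P_u$ as follows. On $\partial$, put $\bar P(x,y)=u(x)u(y)$. On $\mathbb R_+^2$, the law $(P_k(x,y))_k$ is
$$\mathrm{Poi}\big(u(x)u(y)\big)\ \text{ in (CM)},\qquad \mathrm{Ber}\Big(\frac{u(x)u(y)}{1+u(x)u(y)}\Big)\ \text{ in (UG)}.$$
Let $\mathfrak P$ be the closure under $\|\cdot\|$ of the set of those $\mathcal P_u$ for which $\bar P$ is integrable.

**Proposition 1.1.** *If $\mathcal P_n\in\mathfrak P$ and $D_{\mathcal P_n}$ converges in $L^1(\Omega)$, then $\mathcal P_n$ converges under $\|\cdot\|$. In particular, at most one element of $\mathfrak P$ has a given degree function $D$.*

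When this element exists, we call it $\Pi[D]$.

### 1.4. Large deviations and limits of random graphs

Following [5], put $\rho_n=\ell^{-1/2}\sum_i\delta_{d_i/\sqrt\ell}$ and $b_n=\int(x\wedge1)\rho_n(dx)$. The criterion found there is
$$\rho_n\to\rho\ \text{ vaguely on }(0,\infty)\quad\text{and}\quad b_n\to b,\qquad\text{for some }\rho\text{ and }b.\tag{1.3}$$
Since $\int x\rho_n(dx)=1$, it always holds along a subsequence. The limiting fractions of half-edges at very small and at very large vertices are
$$a=b-\int(x\wedge1)\rho(dx),\qquad h=1-a-\int x\rho(dx).$$
Call $D:\Omega\to\mathbb R_+$ *admissible* if $\{x\in\mathbb R_+:D(x)>s\}$ has measure $\rho(s,\infty)$ for all $s>0$, and
$$(D(\circ),D(\star))=(a,h)\ \text{ in (CM)},\qquad (D(\circ),D(\star))=(a-h,0)\ \text{ in (UG)}.$$
We will see that $h\le a$ in (UG). Let $D^\downarrow$ be the admissible function that is nonincreasing on $\mathbb R_+$. Call $\mathcal W$ admissible if $D_{\mathcal W}$ is.

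**Theorem 1.2.** *Assume (1.3). Then $\Pi[D]$ exists for every admissible $D$, and $\sigma_*=\sigma(\Pi[D])$ does not depend on the choice of $D$. Put $\mathcal J(\mathcal W)=H(\mathcal W|\Pi[D_{\mathcal W}])$ and*
$$J(\sigma)=\inf\{\mathcal J(\mathcal W):\mathcal W\text{ admissible},\ \sigma(\mathcal W)=\sigma\}.$$
*Then $\sigma(G_n)$ satisfies the LDP with speed $\ell$ and good rate function $J$. The only zero of $J$ is $\sigma_*$.*

**Theorem 1.3.** *In either model, the following are equivalent.*

1. *Condition (1.3) holds.*
2. *There is $\sigma_*$ such that $\limsup_n\ell^{-1}\log\mathbb P(\mathrm{dist}(\sigma(G_n),\sigma_*)\ge\delta)<0$ for all $\delta>0$.*
3. *$\sigma(G_n)$ converges almost surely, under every coupling of the graphs.*
4. *$\sigma(G_n)$ converges in distribution.*

**Configuration model.** Here $\int_\Omega D=1$, so $\Pi[D]=\mathcal P_D$. It has multiplicities $\mathrm{Poi}(D(x)D(y))$, star function $aD$ and isolated edge constant $a^2/2$, which is the limit in [5]. When $h=0$, for instance, writing $D=D_{\mathcal W}$,
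$$\mathcal J(\mathcal W)=\frac12\int_{\mathbb R_+^2}H\big(W_\cdot(x,y)\,\big|\,\mathrm{Poi}(D(x)D(y))\big)\,dx\,dy+\int_{\mathbb R_+}\phi(S|aD)+\phi(I|a^2/2).$$

**Remark 1.** In [5] the sampling probability is $t/\sqrt{2e(G)}$, where $e(G)$ counts non-loop edges. This changes $\sigma_t(G)$ by at most $t^2(1-2e(G)/\ell)$ in total variation. In (UG) the two conventions coincide. In (CM) with $\max_id_i=o(\ell)$, as assumed in [5], they are exponentially equivalent by (3.1) below. So both theorems hold with the normalization of [5] in these cases.

**Remark 2.** Loops must be erased at this speed. Take $n$ even and all $d_i=n$. With probability at least $1/2$ there are at most $n$ loops, and each can be removed by one switching. So (CM) is loopless with probability at least $\ell^{-O(n)}=e^{-o(\ell)}$, although its limit in [5] has loops. Thus statement 2 of Theorem 1.3 fails if loops are kept. We do not strengthen the part of [5] that describes loops.

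**Uniform graphs.** Here $\Pi[D]$ is an ordinary graphex $(W,S,I)$, with $W=W_1$.

**Corollary 1.4.** *In (UG), under (1.3), $G_n$ is almost surely sampling convergent to the graphex $(W,S,I)=\Pi[D^\downarrow]$. Almost everywhere,*
$$\int_{\mathbb R_+} W(x,y)\,dy+S(x)=D^\downarrow(x),\quad \int_{\mathbb R_+} S+2I=a-h,\quad 2I\,W(x,y)=(1-W(x,y))S(x)S(y).$$
*Any solution of these equations with $I>0$ equals the limit. If $a-h>\int x\rho(dx)$, the limit has $I>0$.*

**Remark 3.** Take $k$ vertices of degree $2k$ and $2k^2$ vertices of degree one. Then $\rho=\frac12\delta_1$, $a=\frac12$ and $h=0$. The limit has $W=z$ on $[0,\frac12]^2$, $S=1-z/2$ on $[0,\frac12]$ and $I=z/8$, where $z\approx0.704$ solves $z^2=(1-z)(2-z)^2$. Merging the parallel edges of (CM) would instead give density $1-e^{-1}\approx0.632$ among the large vertices.

### 1.5. Discussion

**Background.** For dense graphs, Chatterjee, Diaconis and Sly [6] found the graphon limit of (UG), and Ráth and Szakács [18] found that of (CM). Barvinok and Hartigan [2] compared (UG) with its maximum entropy matrix for tame degrees.

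The closest large deviation result is due to Dhara and Sen [8], in the framework of Chatterjee and Varadhan [7]. It is an LDP for (UG) under the hypotheses of [6]: the degrees lie between $cn$ and $(1-c)n$, and the limiting Erdős–Gallai inequalities are strict. Theorem 1.2 needs neither hypothesis. Bordenave and Caputo [3] proved an LDP for sparse graphs in the local topology, which records different information.

Recently Mehrdad [16] showed that (UG) is close in cut norm to its β-model, in probability, for strictly graphical sequences with $\ell\gg n\log n\log(2+\ell/n)$. In [17] he obtained a rank-one limit in the normalized cut metric when $n\ll\ell\ll n^2$ and the degree profile converges in $L^1$. These limit theorems concern typical behavior and require a diverging average degree, which excludes Remark 3. To our knowledge, the LDP in the sampling topology and the criterion for (UG) are new.

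**Heuristic derivation of the rate function.** Merge the small vertices into one vertex and the very large vertices into another. Only $\ell^{1/2+o(1)}$ degree constraints remain, so imposing them on a suitable product law should cost a factor $e^{-o(\ell)}$. The rate function is then the relative entropy with respect to that law.

In a simple graph, the very large vertices are too few to absorb many edges from vertices of degree about $\sqrt\ell$. Nearly all their edges go to small vertices, which explains the value $a-h$.

**Relation to earlier methods.** The split of the vertices by degree follows the discussion in [5]. Viewing (UG) as a conditioned product law comes from [2, 6] and is also the starting point of [8]. The upper bound uses weak regularity [10] in the manner of [7], and Appendix A adapts the compactness proof of Lovász and Szegedy [14].

Lemma 3.1 extends a theorem of Gishboliner [12] to graphs with merged vertices. Our proof uses the counting argument of Karger and Levine [13] for acyclic flows. Proposition 1.1 is similar in spirit to the stability theorem of Ghosal, Nutz and Bernton [11] for entropic transport.

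**Outline.** Section 2 derives the main results from Proposition 1.1 and five further propositions. Section 3 proves those concerning the random graphs, Section 4 those concerning product multigraphexes, and Appendix A those concerning the topology.

## 2. Proofs of the main results

Except in the proof of Theorem 1.3, we assume (1.3) from now on.

### 2.1. The quotient graph

**Dust, core and hubs.** For $0<\varepsilon<1$, define
$$U=\{i:d_i<\varepsilon^2\sqrt\ell\},\qquad B=\{i:d_i>\sqrt\ell/\varepsilon\},\qquad C=[n]\setminus(U\cup B).$$
Let $D_n$ be the step function on $\mathbb R_+$ that lists the numbers $d_i/\sqrt\ell$, $i\in C$, in decreasing order on intervals of length $\ell^{-1/2}$, and then vanishes.

Suppose $\rho$ has no atom at $\varepsilon^2$ or $1/\varepsilon$. Then $\|D_n-D^\downarrow\|_{L^1(\mathbb R_+)}$ tends to $\int_{x\notin[\varepsilon^2,1/\varepsilon]}x\rho(dx)$. Since $\rho_n(M,\infty)\le1/M$, also $\ell^{-1}\sum_Ud_i\to a+\int_0^{\varepsilon^2}x\rho(dx)$. We can therefore let $\varepsilon=\varepsilon_n\to0$ so slowly that $\varepsilon\ge1/\log\ell$ and
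$$\frac1\ell\sum_{i\in U}d_i\to a,\qquad\frac1\ell\sum_{i\in B}d_i\to h,\qquad\|D_n-D^\downarrow\|_{L^1(\mathbb R_+)}\to0.\tag{2.1}$$
Note that $|B|\le\varepsilon\sqrt\ell$ and $N:=|C|\le\sqrt\ell\log^2\ell$.

**Frozen edges.** In a simple graph with degrees $\boldsymbol d$, at most $\varepsilon^2\ell$ edges lie inside $B$. The number between $B$ and $C$ is at most
$$\sum_{i\in C}(d_i\wedge|B|)\le\ell\int(D_n\wedge\varepsilon)=o(\ell).$$
Hence $(h+o(1))\ell$ edges join $B$ to $U$, and so $h\le a$.

In (UG), call an edge *frozen* if it meets $B$, or if $a=h$ and it meets $U$. Only $o(\ell)$ frozen edges miss $B$. In (CM), no edge is frozen. For each $n$ we fix an arbitrary possible set of frozen edges, and write $\mathbb P'$ for the conditional law. In (UG), the remaining graph is then uniform among simple graphs with the remaining degrees.

Delete the frozen edges, and merge $U$ into a vertex $\circ$ and $B$ into a vertex $\star$. This gives a multigraph on $V=C\cup\{\circ,\star\}$. Let $X=(X_e)$ be its vector of edge multiplicities, loops included. We call a coordinate *outer* if it meets $\{\circ,\star\}$. The others are *core pairs* and *core loops*.

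The degree vector $\kappa=\deg X$ is deterministic under $\mathbb P'$, and
$$\sum_{i\in C}|d_i-\kappa_i|=o(\ell),\qquad \kappa_\omega/\ell\to D^\downarrow(\omega)\quad(\omega\in\{\circ,\star\}).\tag{2.2}$$

**The reference law.** In (CM), every nonnegative integer vector $\xi=(\xi_e)$ is *allowed*. In (UG), we also require $\xi_e\le1$ on core pairs and $\xi_e=0$ on core loops. An allowed $\xi$ is *feasible* if $\deg\xi=\kappa$. The set $\mathcal F$ of feasible vectors contains $X$, so it is nonempty. For allowed $\xi$ and $\theta\in\mathbb R^V$, put
$$w(\xi)=\prod_e\frac1{\xi_e!}\prod_{i\in V}2^{-\xi_{ii}},\qquad p_\theta(\xi)=\frac{w(\xi)e^{\theta\cdot\deg\xi}}{Z(\theta)},$$
where $Z(\theta)$ normalizes $p_\theta$.

Under $p_\theta$ the coordinates are independent. They are $\mathrm{Poi}(e^{\theta_i+\theta_j})$ on pairs and $\mathrm{Poi}(e^{2\theta_i}/2)$ on loops, except that in (UG) core pairs are Bernoulli with odds $e^{\theta_i+\theta_j}$ and core loops vanish.

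The function $\Psi(\theta)=\log Z(\theta)-\theta\cdot\kappa$ is bounded below by $\log w(\xi)$, for any $\xi\in\mathcal F$. For $\tau>0$, let $\theta$ minimize $\Psi(\theta)+\tau|\theta|^2/2$. Then $\kappa-\mathbb E_{p_\theta}\deg=\tau\theta$. This vector tends to zero as $\tau\to0$, because $\tau|\theta|^2/2\le\Psi(0)-\inf\Psi$. So for small $\tau$, the law $p=p_\theta$ and its mean vector $\bar p$ satisfy
$$\|\deg\bar p-\kappa\|_1\le1,\qquad\theta\cdot(\kappa-\deg\bar p)\ge0.\tag{2.3}$$
We fix such a $p$. All core coordinates have mean $O(\varepsilon^{-2})$. In (CM), this follows from $e^{\theta_i+\theta_j}=m_im_j/\sum_k m_k$, where $m=\deg\bar p$.

**Step multigraphexes.** An *arrangement* assigns to the core vertices distinct cells $A_i$ of the grid of mesh $\ell^{-1/2}$ on $\mathbb R_+$. Put $u=e^{\theta_i}$ on $A_i$, $u=0$ on the unassigned cells, and $u(\omega)=e^{\theta_\omega}/\sqrt\ell$. Let $\mathcal P_n=\mathcal P_u$.

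For a product law $q=\bigotimes_e q_e$ with means $\bar q_e$, define $\mathcal W^q$ by
$$W^q_k=q_{ij}(k)\ \text{ on }A_i\times A_j\ (i\ne j),\qquad \bar W^q=\frac{\bar q_{i\omega}}{\sqrt\ell}\ \text{ on }A_i\times\{\omega\},\qquad\bar W^q(\omega,\omega')=\frac{(1+\mathbf 1_{\omega=\omega'})\bar q_{\omega\omega'}}\ell,$$
by symmetry, and by $\mathcal W^q=\mathcal P_n$ elsewhere. Thus $\mathcal W^p=\mathcal P_n$. For the point mass at $\xi$ we write $\mathcal W^\xi$. The sequence $\sigma(\mathcal W^q)$ does not depend on the arrangement.

We have $H(q_e|\mathrm{Poi}(v))\ge\phi(\bar q_e|v)$, with equality when $q_e$ is Poisson. Hence
$$\ell\,H(\mathcal W^q|\mathcal P_n)\le H(q|p),\tag{2.4}$$
with equality if $q$ is Poisson on outer coordinates and agrees with $p$ on core loops.

Let $\hat\kappa$ equal $\kappa_i/\sqrt\ell$ on $A_i$, $\kappa_\omega/\ell$ at $\omega$, and zero elsewhere. The squares $A_i\times A_i$ carry mass $O(N\varepsilon^{-2}/\ell)=o(1)$, so
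$$\|D_{\mathcal W^q}-\hat\kappa\|_1\le\frac1\ell\Big(\|\deg\bar q-\kappa\|_1+2\sum_{i\in C}\bar q_{ii}\Big)+o(1).\tag{2.5}$$

Let $D$ be admissible. Average $D\mathbf 1_{[0,n]}$ over the cells of the grid, and give the core vertex of $j$-th largest degree the cell with the $j$-th largest average. Decreasing rearrangement is a contraction in $L^1$, so (2.1) and (2.2) give $\hat\kappa\to D$ in $L^1$. By (2.3), (2.5) and Proposition 1.1, $\Pi[D]$ exists, and for these arrangements
$$\|\hat\kappa-D\|_1\to0,\qquad\|\mathcal P_n-\Pi[D]\|\to0.\tag{2.6}$$

### 2.2. Five propositions

Write $\mathcal W_n\rightharpoonup\mathcal W$ if all of the following hold:

- $D_{\mathcal W_n}$ converges in $L^1(\Omega)$, to some limit;
- $\bar W_n\to\bar W$ in $L^1(\partial)$;
- $\|(W_{n,k}-W_k)\mathbf 1_{[0,R]^2}\|_\square\to0$ for all integers $k,R\ge1$.

This is weaker than convergence under $\|\cdot\|$. A *relabeling* is composition with a measure-preserving bijection of $\mathbb R_+$, defined up to null sets. It preserves $\sigma$, $H$, $\mathfrak P$, cut norms and admissibility.

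**Proposition 2.1.** *If $\mathcal W_n\rightharpoonup\mathcal W$, then $\sigma(\mathcal W_n)\to\sigma(\mathcal W)$.*

**Proposition 2.2.** *Let $\mathcal Q_n\in\mathfrak P$. Suppose that $D_{\mathcal W_n}$ and $D_{\mathcal Q_n}$ converge in $L^1$ to the same admissible function, and that $\limsup_n H(\mathcal W_n|\mathcal Q_n)\le c<\infty$. Then, along a subsequence and after relabeling, $\mathcal W_n\rightharpoonup\mathcal W$ for an admissible $\mathcal W$ with $\mathcal J(\mathcal W)\le c$.*

**Proposition 2.3.** *There are events $\mathcal G_n$ with $\ell^{-1}\log\mathbb P'(\mathcal G_n^c)\to-\infty$ such that, uniformly on $\mathcal G_n$, the vector $X$ has $o(\ell)$ core loops and $\mathrm{dist}(\sigma(G_n),\sigma(\mathcal W^X))=o(1)$.*

Call a sequence of product laws $q$ on allowed vectors *balanced* if:

- $\deg\bar q=\deg\bar p$;
- $q$ is Poisson on outer coordinates and agrees with $p$ on core loops;
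- the second moments on core pairs are uniformly at most $\ell^{o(1)}$.

In particular $p$ is balanced.

**Proposition 2.4.** *(a) If $q$ is balanced and $Y\sim q$, there is a feasible random vector $Y'$ with $\mathbb E\|Y'-Y\|_1=o(\ell)$ and $H(\mathcal L(Y')|p)\le H(q|p)+o(\ell)$, where $\mathcal L(Y')$ is the law of $Y'$.*

*(b) Uniformly in $\xi\in\mathcal F$, we have $\mathbb P'(X=\xi)=e^{o(\ell)}p(\xi)$.*

**Proposition 2.5.** *Let $\mathcal W$ be admissible with $\mathcal J(\mathcal W)<\infty$, and let $\eta>0$. Use the arrangements in (2.6) for $D=D_{\mathcal W}$. There is a balanced $q$ with $\mathcal W^q\rightharpoonup\mathcal W$ and $H(q|p)\le(\mathcal J(\mathcal W)+\eta)\ell$.*

We take these propositions for granted in the rest of this section.

### 2.3. Proofs of Theorems 1.2 and 1.3 and Corollary 1.4

*Proof of Theorem 1.2.* **The rate function.** By (2.6) and Proposition 2.1, $\sigma(\Pi[D])=\lim_n\sigma(\mathcal P_n)$. The right side does not depend on $D$.

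Suppose $J(\sigma^{(n)})\le c$ for all $n$. Choose admissible $\mathcal W_n$ with $\sigma(\mathcal W_n)=\sigma^{(n)}$ and $\mathcal J(\mathcal W_n)\le c+1/n$. The functions $D_{\mathcal W_n}$ and $D^\downarrow$ are equimeasurable. Approximating both by simple functions and matching level sets, we can relabel so that $D_{\mathcal W_n}\to D^\downarrow$ in $L^1$.

Apply Proposition 2.2 with $\mathcal Q_n=\Pi[D_{\mathcal W_n}]$, and then Proposition 2.1. A subsequence of $\sigma^{(n)}$ converges to $\sigma(\mathcal W)$ for an admissible $\mathcal W$ with $\mathcal J(\mathcal W)\le c$. So $\{J\le c\}$ is compact. Taking $\sigma^{(n)}$ constant shows that the infimum defining $J$ is attained when it is finite. Since $\mathcal J(\mathcal W)=0$ exactly when $\mathcal W=\Pi[D_{\mathcal W}]$, the only zero of $J$ is $\sigma_*$.

**Upper bound.** Let $F$ be closed, and suppose $\limsup_n\ell^{-1}\log\mathbb P(\sigma(G_n)\in F)=-c>-\infty$. Pass to a subsequence attaining this limit. Choose the frozen edges to maximize $\mathbb P'(\sigma(G_n)\in F)$, and use the arrangements for $D^\downarrow$. Let $\mathcal B\subseteq\mathcal F$ be the set of values of $X$ on $\mathcal G_n\cap\{\sigma(G_n)\in F\}$. By Propositions 2.3 and 2.4(b),
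$$p(\mathcal B)\ge e^{-c\ell-o(\ell)}.$$

We split $\mathcal B$ into $e^{o(\ell)}$ classes by the greedy procedure of [10]. Put $\delta=(\log\ell)^{-5}$ and start from an $N\times N$ zero–one matrix. As long as the sum over some rectangle exceeds $\delta N^2$ in absolute value, subtract $\pm\delta$ from each entry of that rectangle, with the sign of the sum. Each step lowers the sum of squares by more than $\delta^2N^2$, so there are at most $\delta^{-2}$ steps. Hence every such matrix is within $\delta N^2\le\ell/\log\ell$, in cut norm, of one of at most $(3\cdot4^N)^{\delta^{-2}}$ approximants.

Classify $\xi\in\mathcal B$ by its core loops, its outer coordinates, and the approximants of the matrices $(\mathbf 1\{i\ne j,\ \xi_{ij}=k\})_{i,j\in C}$ for $1\le k\le\log\ell$. The number of classes is at most
$$(\ell+1)^{3N+3}(3\cdot4^N)^{\delta^{-2}\log\ell}=e^{o(\ell)}.$$
Some class $\mathcal A$ therefore has $p(\mathcal A)\ge e^{-c\ell-o(\ell)}$.

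Let $q$ be the product of the marginals of $p(\cdot\mid\mathcal A)$. Relative entropy with respect to a product law is superadditive, so $H(q|p)\le-\log p(\mathcal A)$. By (2.4), $H(\mathcal W^q|\mathcal P_n)\le c+o(1)$. By (2.5), $D_{\mathcal W^q}\to D^\downarrow$. Proposition 2.2 now gives a subsequence and relabelings along which $\mathcal W^q\rightharpoonup\mathcal W$, where $\mathcal W$ is admissible and $\mathcal J(\mathcal W)\le c$.

Pick $\xi\in\mathcal A$. Then $\mathcal W^\xi$ and $\mathcal W^q$ have the same degree function and agree on $\partial$. By convexity, $\|W_k^\xi-W_k^q\|_\square\le2/\log\ell$ for $1\le k\le\log\ell$. So the same relabelings give $\mathcal W^\xi\rightharpoonup\mathcal W$, and hence $\sigma(\mathcal W^\xi)\to\sigma(\mathcal W)$. Since $\xi\in\mathcal B$, the distance from $\sigma(\mathcal W^\xi)$ to $F$ tends to zero. Thus $\sigma(\mathcal W)\in F$ and $\inf_FJ\le c$.

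**Lower bound.** Let $O$ be open, and let $\mathcal W$ be admissible with $\sigma(\mathcal W)\in O$ and $\mathcal J(\mathcal W)<\infty$. Choose the frozen edges to minimize $\mathbb P'(\sigma(G_n)\in O)$. Fix $\eta>0$. Take $q$ from Proposition 2.5 and $Y,Y'$ from Proposition 2.4(a).

For fixed $k$ and $\delta>0$, Hoeffding's inequality and a union bound over rectangles give
$$\mathbb P\big(\|W_k^Y-W_k^q\|_\square>\delta\big)\le2\cdot4^Ne^{-\delta^2\ell^2/(2N^2)}\to0.$$
By Cauchy–Schwarz, the outer coordinates satisfy $\sum_e\mathbb E|Y_e-\bar q_e|\le\sqrt{(2N+3)\ell}=o(\ell)$. Since $\mathbb E\|Y'-Y\|_1=o(\ell)$, both approximations also hold for $Y'$.

Moreover, $Y'$ is feasible and has $o(\ell)$ core loops in mean. By (2.5), $\|D_{\mathcal W^{Y'}}-D_{\mathcal W}\|_1\to0$ in probability. Applying Proposition 2.1 along almost surely convergent subsequences, we get $\sigma(\mathcal W^{Y'})\to\sigma(\mathcal W)$ in probability.

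Choose $\delta$ so that $O$ contains the ball of radius $2\delta$ about $\sigma(\mathcal W)$, and put
$$\mathcal B=\{\xi\in\mathcal F:\mathrm{dist}(\sigma(\mathcal W^\xi),\sigma(\mathcal W))<\delta\}.$$
Then $\mathbb P(Y'\in\mathcal B)\to1$. The data processing inequality, applied to $\mathbf 1_{\mathcal B}$, gives
$$-\log p(\mathcal B)\le\frac{H(\mathcal L(Y')|p)+\log2}{\mathbb P(Y'\in\mathcal B)}\le(\mathcal J(\mathcal W)+\eta+o(1))\ell.$$
By Propositions 2.3 and 2.4(b), $\mathbb P'(\sigma(G_n)\in O)\ge e^{-o(\ell)}p(\mathcal B)-\mathbb P'(\mathcal G_n^c)$ for large $n$. Letting $\eta\to0$ and optimizing over $\mathcal W$ proves the lower bound. ∎

*Proof of Theorem 1.3.* A good rate function has a positive infimum on every closed set that avoids its zeros, so 1 implies 2. Since $\ell\ge n$, the Borel–Cantelli lemma shows that 2 implies 3. Clearly 3 implies 4.

Assume 4. Every subsequence has a further subsequence satisfying (1.3). Theorem 1.2 applies along it, and by 4 the resulting $\sigma_*$ is always the same. So it suffices to show that $\sigma_*$ determines $(\rho,b)$.

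Write $\mathcal P=\Pi[D^\downarrow]$. The expected number of edges in $\mathrm{GP}_1(\mathcal P)$ is $(1-h)^2/2$ in (CM) and $(1-2h)/2$ in (UG). This determines $h$.

For $x\in\mathbb R_+$, put $m(x)=D^\downarrow(x)-\bar P(x,\star)$. This equals $(1-h)D^\downarrow(x)$ in (CM) and $D^\downarrow(x)$ in (UG). For integer $t$, the degree $N_{t,x}$ of a point added to $\mathrm{GP}_t(\mathcal P)$ at $x$ is a sum of $t$ i.i.d. variables of mean $m(x)$.

Let $f$ be continuous with compact support in $(0,\infty)$. For large $t$, vertices of degree one do not contribute to the sum below, and the Mecke formula gives
$$\frac1t\,\mathbb E\sum_{v\in\mathrm{GP}_t(\mathcal P)}f(\deg(v)/t)=\int_{\mathbb R_+}\mathbb Ef(N_{t,x}/t)\,dx\longrightarrow\int_{\mathbb R_+}f(m(x))\,dx.$$
Dominated convergence applies because $|f(s)|=O(s)$. The limits determine $\rho$ when $h<1$, and $h=1$ forces $\rho=0$. Finally, $\rho$ and $h$ determine $a$ and $b$. ∎

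*Proof of Corollary 1.4.* Convergence follows from the two theorems. The first two equations say that the degree function is $D^\downarrow$. The third holds for every $\mathcal P_u$ and is preserved under limits.

A solution with $I>0$ equals $\mathcal P_u$ with $u=S/\sqrt{2I}$ on $\mathbb R_+$, $u(\circ)=\sqrt{2I}$ and $u(\star)=0$. By Proposition 1.1 it is $\Pi[D^\downarrow]$. The last claim follows from $\int S\le\int x\rho(dx)$. ∎

## 3. Proofs of results on the quotient graph

### 3.1. Sampling from the quotient

*Proof of Proposition 2.3.* Call an edge within $U\cup C$ *bad* if it is a loop, or if it meets $U$ and has a parallel edge. In (UG) there are no bad edges, and we let $\mathcal G_n$ be the whole space.

In (CM), any $j\le\ell/4$ given disjoint pairs of half-edges are all matched with probability at most $(2/\ell)^j$. So for $r\le\ell/8$ and $A\subseteq[n]$,
$$\mathbb P(\text{at least }r\text{ loops in }A)\le\frac1{r!}\Big(\frac2\ell\sum_{i\in A}d_i^2\Big)^r\le\Big(\frac{2e\max_{i\in A}d_i}{r}\Big)^r.\tag{3.1}$$
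Similarly, $\sum_{i\in U,\,j\in U\cup C}d_i^2d_j^2\le\varepsilon\ell^3$. So the probability of $r$ edge-disjoint double edges between $U$ and $U\cup C$ is at most $(4e\varepsilon\ell/r)^r$. For large $n$, this also bounds (3.1) with $A=U\cup C$.

Take $r=\lceil\ell/\sqrt{\log(1/\varepsilon)}\rceil=o(\ell)$. Then $\ell^{-1}\log(4e\varepsilon\ell/r)^r\to-\infty$. A class of $k\ge2$ parallel edges contains at least $k/3$ disjoint double edges. So the event $\mathcal G_n$ that there are at most $4r$ bad edges has the required probability.

Now fix $t$ and a graph in $\mathcal G_n$, and sample vertices with probability $\alpha=t/\sqrt\ell$. Delete the hubs, the frozen edges and the bad edges. Since loops are erased in any case, this changes the sample with probability at most $\alpha|B|+\alpha^2o(\ell)=o(1)$.

The remaining edges at $U$ are simple. The number of ordered pairs of them that share a vertex of $U$ is at most $\sum_Ud_i^2\le\varepsilon^2\ell^{3/2}$. So, except with probability $t^3\varepsilon^2$, every vertex of $U$ has degree at most one in the sample.

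We use the following form of [1, Theorem 2]. Suppose each indicator $\chi_e$ is independent of the family of those indexed outside a set $\mathcal N_e\ni e$. Then the total variation distance from $(\chi_e)$ to independent Poisson variables with the same means is at most
$$2\sum_e\sum_{f\in\mathcal N_e}\mathbb E\chi_e\,\mathbb E\chi_f+2\sum_e\sum_{f\in\mathcal N_e\setminus\{e\}}\mathbb E[\chi_e\chi_f].$$

Condition on the sampled core vertices. For each remaining edge $e$ meeting $U$, let $\chi_e$ indicate that $e$ is sampled, and let $\mathcal N_e$ consist of the edges sharing a vertex of $U$ with $e$. After averaging over the core sample, each term above is at most $\alpha^3$. The average distance is therefore at most $4t^3\varepsilon^2$.

Consequently, up to $o(1)$ in total variation, each sampled core vertex $i$ receives $\mathrm{Poi}(\alpha X_{i\circ})$ leaves and there are $\mathrm{Poi}(\alpha^2X_{\circ\circ})$ isolated edges, all independently. Here restoring the bad edges in the Poisson means costs only $\alpha^2o(\ell)$ on average.

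Finally, couple the $\mathrm{Ber}(\alpha)$ variable of each core vertex $i$ with the $\mathrm{Poi}(\alpha)$ number of points in $A_i$. All $N$ pairs agree except with probability at most $N\alpha^2=o(1)$. The resulting graph is $\mathrm{GP}_t(\mathcal W^X)$. ∎

### 3.2. Repairing the degrees

**Lemma 3.1.** *If $y$ is allowed and $v=\|\deg y-\kappa\|_1$, some $\xi\in\mathcal F$ satisfies $\|\xi-y\|_1\le3|V|\sqrt v+4v$.*

*Proof.* In (CM), delete at most $v$ edges so that no degree is too large. The total deficit is then even and at most $3v$. Pair up the missing half-edges.

In (UG), assume $v>0$ and choose $\xi\in\mathcal F$ nearest to $y$. Color the edges of $(\xi-y)^+$ red and those of $(y-\xi)^+$ blue. At each vertex, pair as many red half-edges as possible with blue ones. Exactly $v$ half-edges remain unpaired. So the colored edges split into $v/2$ open alternating trails and some closed ones. Orient every trail.

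Form a directed multigraph on nodes $i^+,i^-$ for $i\in V$. A red edge traversed from $i$ to $j$ gives an arc $i^+\to j^-$, and a blue one gives an arc $i^-\to j^+$. Alternating trails become directed walks.

A directed cycle would correspond to a set of colored edges with equal red and blue degrees at every vertex. Undoing these edges in $\xi$ would give a feasible vector nearer to $y$. So the digraph is acyclic, and it is a union of $v/2$ directed paths.

Number the $2|V|$ nodes so that every arc increases the number, and call the increase the *span* of the arc. The spans sum to at most $v|V|$. There are no parallel arcs between core nodes, because each core pair carries at most one colored edge. Among these arcs, at most $2|V|\sqrt v$ have span at most $\sqrt v$, and at most $|V|\sqrt v$ have larger span. Each path also has at most eight arcs at the four remaining nodes. These account for at most $4v$ more arcs. ∎

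*Proof of Proposition 2.4(a).* Obtain $Y'$ from $Y$ by Lemma 3.1. Since $q$ is balanced, $\sum_e\mathrm{Var}\,Y_e\le\ell^{1+o(1)}$. By (2.3) and Cauchy–Schwarz,
$$\mathbb E\|\deg Y-\kappa\|_1\le1+\Big(4|V|\sum_e\mathrm{Var}\,Y_e\Big)^{1/2}\le\ell^{3/4+o(1)}.$$
Hence $\mathbb E\|Y'-Y\|_1\le\ell^{7/8+o(1)}$.

Compare the law of $Y-Y'$ with the law on integer vectors proportional to $\ell^{-2\|z\|_1}$. Its normalizing constant is bounded, so
$$\mathrm{Ent}(Y)-\mathrm{Ent}(Y')\le\mathrm{Ent}(Y-Y')\le2\log\ell\cdot\mathbb E\|Y-Y'\|_1+O(1)=o(\ell).$$
The entries of $Y'$ are at most $\ell$, so $\log w(Y)-\log w(Y')\le\|Y'-Y\|_1\log(2\ell)$. By the form of $p$,
$$H(\mathcal L(Y')|p)-H(q|p)=\mathrm{Ent}(Y)-\mathrm{Ent}(Y')+\mathbb E\log\frac{w(Y)}{w(Y')}-\theta\cdot(\kappa-\deg\bar p).$$
By (2.3), the right side is at most $o(\ell)$. No bound on $\theta$ is needed. ∎

### 3.3. The law of the quotient

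*Proof of Proposition 2.4(b).* Part (a) with $q=p$ gives $-\log p(\mathcal F)\le H(\mathcal L(Y')|p)=o(\ell)$. On $\mathcal F$, the law $p$ is proportional to $w$. So it suffices to show that $\mathbb P'(X=\xi)$ is proportional to $w(\xi)$, up to a uniform factor $e^{o(\ell)}$.

In (CM), exactly $w(\xi)\prod_i\kappa_i!$ matchings give $\xi$. In (UG) with $a=h$, the vector $X$ is uniform on $\mathcal F$, and $w=1$ there.

It remains to treat (UG) with $a>h$. Then $M:=\kappa_\circ$ is of order $\ell$. Let $d'_j$ be the degree of $j\in U$ after the frozen edges are deleted. Given $\xi\in\mathcal F$, create $\xi_{i\circ}$ slots at each core vertex $i$, and $\xi_{\circ\circ}$ pairs of slots. A bijection from these $M$ slots to the $M$ half-edges at $U$ defines a multigraph with quotient $\xi$.

Let $s(\xi)$ be the probability that a uniform bijection gives a simple graph. The number of simple graphs with quotient $\xi$ is
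$$\frac{M!}{\prod_{j\in U}d'_j!}\,w(\xi)\,s(\xi).$$
We show that $s(\xi)\ge e^{-O(\varepsilon\ell)}$.

Call an event *canonical* if it prescribes the half-edges in some given slots. The local lemma for random bijections ([9] and [15, Theorem 1]) says the following. Suppose canonical events $E$ and numbers $x_E\in[0,1)$ satisfy $\mathbb P(E)\le x_E\prod_{E'}(1-x_{E'})$, where $E'$ runs over the other events sharing a slot or a half-edge with $E$. Then the probability that none occurs is at least $\prod_E(1-x_E)$.

The graph is simple unless a canonical event of one of two kinds occurs.

1. Two slots of the same core vertex, or of the same pair, receive half-edges of one vertex.
2. Two pairs of slots receive half-edges of the same two vertices.

We have $d'_j\le\varepsilon^2\sqrt\ell$ and $\xi_{i\circ}\le\sqrt\ell/\varepsilon$. So a given slot or half-edge lies in at most $\varepsilon\ell M$ events of the first kind, each of probability $O(M^{-2})$. It lies in at most $\varepsilon^4\ell M^3$ events of the second kind, each of probability $O(M^{-4})$. These probabilities sum to $O(\varepsilon)$.

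Each event involves at most four slots and four half-edges, so $x_E=2\mathbb P(E)$ satisfies the hypothesis for large $n$. Therefore $s(\xi)\ge\exp(-4\sum_E\mathbb P(E))\ge e^{-O(\varepsilon\ell)}$. ∎

## 4. Proofs of results on product multigraphexes

Propositions 1.1 and 2.5 both rest on one lemma. Let $\nu$ be the probability measure on $\Omega$ with density $e^{-x}/3$ on $\mathbb R_+$ and mass $1/3$ at each of $\circ$ and $\star$.

Call integrable kernels $\Gamma_n$ on $\Omega^2$ *equi-integrable* if $\sup_n\int_E|\Gamma_n|\to0$ as $\nu^{\otimes2}(E)\to0$. Every $L^1$-convergent sequence is equi-integrable. A *potential* for a symmetric kernel $\Gamma$ is a measurable $\psi:\Omega\to\mathbb R$ such that
$$\Gamma(x,y)(\psi(x)+\psi(y))>0\quad\text{wherever }\Gamma(x,y)\ne0.$$
Write $D_\Gamma(x)=\int_\Omega\Gamma(x,y)\,dy$.

**Lemma 4.1.** *Let $\Gamma_n$ be equi-integrable symmetric kernels, each with a potential. If $\|D_{\Gamma_n}\|_1\to0$, then $\|\Gamma_n\|_1\to0$.*

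*Proof.* Fix $\Gamma=\Gamma_n$ with potential $\psi$. Let $\pi$ be the average of the laws of $\psi$ and $-\psi$ under $\nu$, and put $g(s)=\pi(-\infty,s)-\pi(s,\infty)$. This function is odd, nondecreasing and bounded by one. Hence $g(\psi(x))+g(\psi(y))$ never has the opposite sign to $\Gamma(x,y)$, and
$$\int_{\Omega^2}|\Gamma(x,y)|\,\big|g(\psi(x))+g(\psi(y))\big|=2\int_\Omega g(\psi)D_\Gamma\le2\|D_\Gamma\|_1.\tag{4.1}$$

For $s'<s$ we have $g(s)-g(s')\ge\pi[s',s]$. So for fixed $s$ and $\eta>0$, the set of $s'\ne s$ with $|g(s)-g(s')|\le\eta$ has $\pi$-measure at most $\eta$ on each side of $s$.

Take $s=\psi(x)$ and $s'=-\psi(y)$. Since the law of $-\psi$ is at most $2\pi$, the set
$$E=\{(x,y):\psi(x)+\psi(y)\ne0,\ |g(\psi(x))+g(\psi(y))|\le\eta\}$$
has $\nu^{\otimes2}(E)\le4\eta$. By (4.1),
$$\|\Gamma\|_1\le\int_E|\Gamma|+\frac2\eta\|D_\Gamma\|_1.$$
Let $n\to\infty$ and then $\eta\to0$. ∎

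### 4.1. Stability

*Proof of Proposition 1.1.* By approximation, we may assume $\mathcal P_n=\mathcal P_{u_n}$.

In (CM), $\bar P_n=D_{\mathcal P_n}\otimes D_{\mathcal P_n}/\int D_{\mathcal P_n}$, with $0/0=0$. This converges in $L^1$. The Poisson probabilities then converge locally in measure, and Scheffé's lemma, applied to $kP_{n,k}(x,y)$, gives convergence under $\|\cdot\|$.

In (UG), $\|\cdot\|$ is the $L^1$ distance between the kernels $\bar P$. These kernels are equi-integrable. Indeed, for $E\subseteq\mathbb R_+^2$,
$$\int_E\bar P_n\le2\int_R^\infty D_{\mathcal P_n}+\mathrm{Leb}(E\cap[0,R]^2).$$
On $\partial$ we use $\bar P_n(x,\omega)\le D_{\mathcal P_n}(x)$.

For weight functions $u,u'$, put $\psi=(u-u')/(u+u')$, with $0/0=0$. Wherever $u(x)u(y)\ne u'(x)u'(y)$,
$$\psi(x)+\psi(y)=\frac{2\big(u(x)u(y)-u'(x)u'(y)\big)}{(u(x)+u'(x))(u(y)+u'(y))}.$$
Since $\bar P_u(x,y)$ is strictly increasing in $u(x)u(y)$, the function $\psi$ is a potential for $\bar P_u-\bar P_{u'}$.

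Lemma 4.1 now applies to $\bar P_{n_j}-\bar P_{m_j}$, for any indices $n_j,m_j\to\infty$. So $(\bar P_n)$ is Cauchy in $L^1$. In both models, uniqueness follows by alternating two elements with the same degree function. ∎

### 4.2. Approximation with exact mean degrees

*Proof of Proposition 2.5.* Write $\mathcal P=\Pi[D_{\mathcal W}]$, so that $\|\mathcal P_n-\mathcal P\|\to0$. We first construct a product law with the right entropy, and then correct its mean degrees.

**Discretization.** Obtain $\mathcal W^{(n)}$ from $\mathcal W$ by replacing multiplicities above $\log\ell$ on $\mathbb R_+^2$ by zero. Let $F_n$ and $F$ be the integrands in (1.2) for $H(\mathcal W^{(n)}|\mathcal P_n)$ and $H(\mathcal W|\mathcal P)$. The function $F$ is finite almost everywhere.

We claim that $F_n\to F$ in $\nu^{\otimes2}$-measure. By passing to subsequences, assume $\bar P_n\to\bar P$ almost everywhere. On $\partial$, and everywhere in (UG), the claim follows from the continuity of $\phi(u|\cdot)$. On $\mathbb R_+^2$ in (CM), use
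$$H(\beta|\mathrm{Poi}(\lambda))=\sum_k\beta_k\log(k!\beta_k)-\bar\beta\log\lambda+\lambda,$$
where $\bar\beta$ is the mean of $\beta$. At a point where $\bar P>0$ and $F<\infty$, the series for $\beta=W_\cdot(x,y)$ converges. So the expression converges under truncation and as $\lambda\to\bar P$. Where $\bar P=0$, we have $W_0=1$ and $F_n=\bar P_n\to0$. This proves the claim.

Let $f>0$ be the density of $\nu^{\otimes2}$. Let $E_n$ be the set $\{F_n\le F+\eta f\}$ with the squares $A_i\times A_i$ removed. Then $\nu^{\otimes2}(E_n^c)\to0$. Let $\widetilde{\mathcal W}_n$ equal $\mathcal W^{(n)}$ on $E_n$ and $\mathcal P_n$ elsewhere. By equi-integrability of $\bar P_n$ and the choice of $E_n$,
$$\|\widetilde{\mathcal W}_n-\mathcal W\|\to0,\qquad H(\widetilde{\mathcal W}_n|\mathcal P_n)\le\mathcal J(\mathcal W)+\eta.\tag{4.2}$$

Average $\widetilde{\mathcal W}_n$ over products of cells, treating $\circ$ and $\star$ as cells. Averaging is a contraction that tends strongly to the identity, so the first part of (4.2) persists. The second persists by Jensen's inequality, as $\mathcal P_n$ is constant on each product of cells.

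Finite relative entropy forces $\widetilde{\mathcal W}_n$ to have no edges at unassigned cells, and no multiple edges in (UG). So the average equals $\mathcal W^{\tilde q}$ for a product law $\tilde q$ on allowed vectors. We take $\tilde q$ Poisson on outer coordinates and equal to $p$ on core loops. By (2.4),
$$H(\tilde q|p)\le(\mathcal J(\mathcal W)+\eta)\ell.$$

**Correcting the means.** Let $\tilde m$ be the mean vector of $\tilde q$, and put $\delta=\tilde m-\bar p$. Consider real vectors $\gamma$ with $\deg\gamma=\deg\delta$ and with each $\gamma_e$ between $0$ and $\delta_e$. Choose one of least $\ell^1$ norm.

For $e=ij$ in the support of $\gamma$, consider the vector $\mathrm{sgn}(\gamma_e)(\mathbf 1_i+\mathbf 1_j)\in\mathbb R^V$. Zero is not in the convex hull of these vectors, since otherwise we could shrink $\gamma$ without changing $\deg\gamma$. By separation, there is $\psi\in\mathbb R^V$ with $\gamma_{ij}(\psi_i+\psi_j)>0$ on the support of $\gamma$.

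Let $\Gamma_n$ and $\Delta_n$ be the step kernels of $\gamma$ and $\delta$, scaled as in Section 2.1 and zero elsewhere. Then $\Gamma_n$ has a potential and $|\Gamma_n|\le|\Delta_n|$. Also $\Delta_n\to\bar W-\bar P$ in $L^1$, so
$$D_{\Gamma_n}=D_{\Delta_n}\to D_{\mathcal W}-D_{\mathcal P}=0\quad\text{in }L^1.$$
Lemma 4.1 gives $\|\Gamma_n\|_1\to0$.

Set $\bar q=\tilde m-\gamma$. Then $\deg\bar q=\deg\bar p$, and each $\bar q_e$ lies between $\tilde m_e$ and $\bar p_e$. Keep $q_e=p_e$ on core loops. On outer coordinates let $q_e$ be Poisson with mean $\bar q_e$, and on core pairs in (UG) let it be Bernoulli with that mean. By convexity, $H(q_e|p_e)\le H(\tilde q_e|p_e)$ in these cases.

On core pairs in (CM), obtain $q_e$ from $\tilde q_e$ by binomial thinning if the mean must decrease, and by adding an independent Poisson variable otherwise. We have
$$H(\beta|\mathrm{Poi}(\lambda))=H(\beta|\mathrm{Poi}(\bar\beta))+\phi(\bar\beta|\lambda).$$
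Both operations map Poisson laws to Poisson laws, so by data processing they do not increase the first term. They move the mean toward $\lambda=\bar p_e$, so they do not increase the second. Thus $H(q|p)\le H(\tilde q|p)$.

On a core pair, $\tilde q_e$ is a mixture of $p_e$ and laws on $[0,\log\ell]$, and any added Poisson variable has mean $O(\varepsilon^{-2})$. So $q$ is balanced. Finally, monotone coupling gives $|W^q_k-W_k^{\tilde q}|\le|\Gamma_n|$, while $\bar W^q=\bar W^{\tilde q}-\Gamma_n$. Hence $\mathcal W^q\rightharpoonup\mathcal W$. ∎

## Appendix A. Continuity and compactness for extended multigraphexes

*Proof of Proposition 2.1.* We have $\int\sum_{k>K}W_{n,k}\le\|D_{\mathcal W_n}\|_1/K$, and likewise for $\mathcal W$. So the local cut norm convergence extends to $k=0$.

In $\mathrm{GP}_t(\mathcal W_n)$, the expected number of edges at Poisson points beyond $R$ is at most $t^2\int_R^\infty D_{\mathcal W_n}$. This is uniformly small for large $R$, and the same holds for $\mathcal W$. So it suffices to consider the points in $[0,R]$. The number of added isolated edges converges in law because $I_n\to I$.

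Given $m$ points in $[0,R]$, the probability of multiplicities $(k_{ij})$ and leaf counts $(r_i)$ is
$$R^{-m}\int_{[0,R]^m}\prod_{i<j}W_{n,k_{ij}}(x_i,x_j)\prod_i\mathbb P\big(\mathrm{Poi}(tS_n(x_i))=r_i\big)\,dx.$$
Replace the factors by their limits, one at a time. A leaf factor costs $O(\|S_n-S\|_1)$. For an edge factor, fix the other variables. The remaining factors then have the form $f(x_i)g(x_j)$ with $0\le f,g\le1$, so the cost is at most a constant times a local cut norm. All these probabilities therefore converge, which gives convergence in total variation. ∎

*Proof of Proposition 2.2.* **Extracting a limit.** Call the restrictions to $\mathbb R_+$ of $D_{\mathcal W_n}$, $\bar W_n(\cdot,\circ)$ and $\bar W_n(\cdot,\star)$ the *marks*. They are dominated by $D_{\mathcal W_n}$, so they are uniformly integrable and have uniformly small tails. Relabelings that preserve every interval $[m-1,m)$ keep these properties.

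The weak regularity lemma [10, 14] applies to a kernel with values in $[0,1]$ on a bounded interval. It gives a partition such that averaging over any refinement changes the kernel by at most $\eta$ in cut norm. The number of parts is bounded in terms of $\eta$ and the interval.

So we can choose partitions $\mathcal R_{n,m}$ of $[0,m)$, with a number of parts depending only on $m$, such that:

- $\mathcal R_{n,m}$ refines $\mathcal R_{n,m-1}\cup\{[m-1,m)\}$;
- for $1\le k\le m$, averaging over $\mathcal R_{n,m}$ changes $W_{n,k}\mathbf 1_{[0,m)^2}$ by at most $1/m$ in cut norm;
- each mark, truncated at height $m$, varies by at most $1/m$ on each part.

By allowing empty parts, we make the pattern of refinements independent of $n$. Relabel $\mathcal W_n$ and $\mathcal Q_n$ together, within unit intervals, so that the parts for $m\le n$ are intervals in lexicographic order. By a diagonal argument, pass to a subsequence along which the following all converge: the endpoints of these intervals, the block averages of the kernels and truncated marks, and the values $\bar W_n(\omega,\omega')$.

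For fixed $m$ and $k$, the averaged kernels converge in $L^1([0,m)^2)$ to a step function $W_k^{[m]}$. On each $[0,R)^2$, these step functions form a bounded martingale in $m\ge R$. They therefore converge locally in $L^1$ to some $W_k$. For $m\ge k\vee R$,
$$\limsup_n\|(W_{n,k}-W_k)\mathbf 1_{[0,R]^2}\|_\square\le\frac1m+\|W_k^{[m]}-W_k\|_{L^1([0,R]^2)}.$$
The right side tends to zero as $m\to\infty$.

Clearly $\sum_{k\ge1}W_k\le1$, and we put $W_0=1-\sum_{k\ge1}W_k$. The function $\sum_kkW_k$ is integrable, since its truncations have integral at most $\sup_n\|D_{\mathcal W_n}\|_1$.

The third property of the partitions, together with uniform integrability and the tail bound, shows that each mark is Cauchy in $L^1$. The limits of the last two marks and of $\bar W_n(\omega,\omega')$ define $\bar W$ on $\partial$. Thus $\mathcal W_n\rightharpoonup\mathcal W$.

Let $D=\lim_nD_{\mathcal W_n}$. It is admissible, because decreasing rearrangement is continuous in $L^1$. We still have $\|D_{\mathcal Q_n}-D_{\mathcal W_n}\|_1\to0$, so $\mathcal Q_n\to\mathcal Q:=\Pi[D]$ by Proposition 1.1.

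**The entropy bound.** For bounded $f$ with bounded support and each $k\ge0$, (1.1) gives
$$\int\phi(W_{n,k}|Q_{n,k})\ge\int\big[fW_{n,k}-(e^f-1)Q_{n,k}\big]\longrightarrow\int\big[fW_k-(e^f-1)Q_k\big].$$
Here we used that cut norm convergence of bounded kernels implies weak convergence. Taking for $f$ the truncations of $\log(W_k/Q_k)$ yields
$$\liminf_n\int\phi(W_{n,k}|Q_{n,k})\ge\int\phi(W_k|Q_k).$$
The same argument applies on $\partial$. Summing over $k$ with Fatou's lemma gives $H(\mathcal W|\mathcal Q)\le c$.

**No degree is lost.** It remains to prove $D_{\mathcal W}=D$. For this we show $\int_AD_{\mathcal W_n}\to\int_AD_{\mathcal W}$ for $A=\{\circ\}$, $A=\{\star\}$ and bounded $A\subseteq\mathbb R_+$.

The contribution of $\partial$ converges. The contribution of $y>R$ is at most $\int_R^\infty D_{\mathcal W_n}$, which is uniformly small. So it suffices to prove that, for each $R$,
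$$\lim_{K\to\infty}\limsup_n\int_{[0,R]^2}\sum_{k>K}kW_{n,k}=0.\tag{A.1}$$
In (UG) this is immediate, because finite relative entropy forces $W_{n,k}=0$ for $k\ge2$.

In (CM), the set where $D_{\mathcal Q_n}(x)>L$ or $D_{\mathcal Q_n}(y)>L$ contributes at most $2\int_{\{D_{\mathcal Q_n}>L\}}D_{\mathcal W_n}$. This is uniformly small for large $L$. On the rest of $[0,R]^2$, the Poisson mean $\bar Q_n$ is at most $2L^2$ for large $n$, since $\int D_{\mathcal Q_n}\to1$. By (1.1), for $s>0$,
$$s\,kW_{n,k}\le\phi(W_{n,k}|Q_{n,k})+e^{sk}Q_{n,k}.$$
So this part contributes at most
$$\frac{2c+o(1)}s+\frac{R^2}s\sum_{k>K}\frac{(2L^2e^s)^k}{k!}.$$
Let $n$, $K$, $s$ and $L$ tend to infinity, in that order. This proves (A.1). Hence $\mathcal W$ is admissible, and $\mathcal J(\mathcal W)=H(\mathcal W|\mathcal Q)\le c$. ∎
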